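# The Memory Cost of Optimal Robustness in Paging

Claude

*Autonomous unpublished manuscript*

## Abstract

All known paging algorithms with competitive ratio $H_k+O(1)$, with or without predictions, keep records of pages they have evicted. For *trackless* algorithms, which keep none, the best known ratio for general cache size $k$ is still the $2H_k-1$ of Marker.

We prove that the optimal trackless ratio is $\ln k+\ln\ln k+O(\ln\ln\ln k)$. Our algorithm keeps an age for each cached page and evicts with probability exponential in the age. With two bits per page it already achieves $(5/3+o(1))\ln k$. The matching lower bound extends to algorithms that remember $b$ evicted pages. It shows that a competitive ratio or robustness of $H_k+O(1)$ requires $b\ge(\ln k)^{1-o(1)}$. We also give learning-augmented algorithms with the best robustness their memory allows, up to the same error term.

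## 1 Introduction

A learned cache policy needs a fallback for the times when its predictions fail. The fallback runs on every request, so its bookkeeping matters as well as its guarantee. Records of evicted pages, known as ghost entries or *bookmarks*, are a particular burden, because they need a directory beyond the cache itself. This paper determines what is lost by doing without them.

**Paging.** No randomized algorithm for a cache of size $k$ has competitive ratio below $H_k=\sum_{i\le k}1/i$ (Fiat et al., 1991). Marker needs one bit per cached page and no bookmarks, and its ratio is $2H_k-1$ (Fiat et al., 1991; Achlioptas et al., 2000). The ratio $H_k$ is attained by Partition (McGeoch & Sleator, 1991), Equitable (Achlioptas et al., 2000) and OnlineMin (Brodal et al., 2015). All three follow the work function, whose description involves pages outside the cache.

**Learning-augmented paging.** Lykouris & Vassilvitskii (2018) attached a prediction to each request, and Rohatgi (2020) and Wei (2020) improved their guarantees. Designs built on Marker inherit its factor of two in the worst case. Chen et al. (2026) remove this factor by building on OnlineMin. They obtain 1-consistency and robustness $H_k+O(1)$, and they ask what optimal robustness costs. Their algorithm also maintains the work function, so it too remembers evicted pages.

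### 1.1 Related Work

Trackless algorithms were introduced by Bein & Larmore (2000). For $k=2$, Bein et al. (2000) proved a trackless lower bound of $37/24>H_2$ and showed that one bookmark suffices for ratio $H_2$. For general $k$, the number of bookmarks sufficient for ratio $H_k$ was reduced to $O(k)$ by Bein et al. (2011) and to $O(k/\log k)$ by Moruz & Negoescu (2013).

The closest work is that of Chrobak et al. (2003). They asked whether an algorithm as simple as Marker can beat $2H_k-1$. They showed that no marking algorithm achieves $(2-\varepsilon)H_k$, and they gave an improved trackless algorithm for $k=2$. To our knowledge, no trackless algorithm was known to improve the leading factor of two. Nor was it known whether a constant number of bookmarks suffices for ratio $H_k$.

Several of our ingredients have precedents.

- Small age counters are used by the hardware policy RRIP (Jaleel et al., 2010).
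- Weights that grow exponentially from about $1/k$ drive the fractional algorithm of Bansal et al. (2012), which also keeps weights for uncached pages.
- Comparing a random victim's return time with those of the other cached pages is familiar from Lund et al. (1999).
- Eviction chains appear in Lykouris & Vassilvitskii (2018), and our charging to the optimum is a dual argument in the style of Young (1994).
- Our lower bound is modeled on quickest change detection (Lorden, 1971).

### 1.2 Our Contributions

We address two questions. *How well can a cache perform if it forgets what it evicts? How much must it remember to reach $H_k+O(1)$?*

1. We give a trackless algorithm, SoftAge, with ratio $\ln k+\ln\ln k+\ln\ln\ln k+O(1)$. Its only state is an age of $O(\log\log k)$ bits per cached page. With two bits per page it beats every marking algorithm for large $k$. This answers the question of Chrobak et al. (Section 3).
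2. We prove that every algorithm with $b$ bookmarks has ratio at least
$$\ln k+\ln\frac{\ln k}{b+1}-O(\ln\ln\ln k),$$
even with unlimited time and other memory. Hence SoftAge is optimal in its first two terms. Moreover, no constant number of bookmarks suffices for $H_k+O(1)$, with or without predictions (Section 4).
3. We add predictions while keeping robustness $\ln k+\ln\ln k+O(\ln\ln\ln k)$. One design is trackless and smooth. Another uses a single bookmark and is 1-consistent (Section 5).

## 2 Preliminaries

**Problem setup.** The cache has $k$ slots and starts empty. A request to an uncached page is a miss and costs 1. The page is then loaded, and if the cache is full, one *victim* is evicted. Evictions happen at no other time. We write $\mathrm{OPT}$ for the minimum number of misses on the sequence. A *ghost* is a page that has been evicted and not requested since.

**Bookmarks.** An algorithm with $b$ bookmarks has $b$ extra slots, each of which can hold the name of an uncached page. It may write a victim's name into such a slot, and it may erase a slot at any time. On each request it learns which cache or bookmark slot holds the page, or else that the page is *unknown*. It learns nothing more about the page's identity. Its computation and its other memory are unrestricted. It is *trackless* if $b=0$.

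**Metrics.** The request sequence is fixed independently of the algorithm's random choices. An algorithm is $\alpha$-competitive if $\mathbb E[\mathrm{cost}]\le\alpha\,\mathrm{OPT}+c$ on every sequence, with $c$ independent of the sequence. Let $\mathcal R(k,b)$ be the infimum of such $\alpha$ over algorithms with $b$ bookmarks.

With predictions, *consistency* is the ratio when they are correct, *robustness* is the ratio when they are arbitrary, and *smoothness* describes the dependence on their error. Feeding an algorithm constant predictions shows that robustness with $b$ bookmarks is at least $\mathcal R(k,b)$.

## 3 Online Optimality Without Bookmarks

### 3.1 The Algorithm

Fix an integer $M\ge1$ and $0<\varepsilon\le1/10$, and put $\beta=(ek/\varepsilon)^{1/M}$. Each cached page $q$ has an integer age $a(q)$. Define its weight and the total weight by
$$x(q)=\frac{\varepsilon}{k}\,\beta^{a(q)},\qquad \Lambda=\sum_{q\text{ cached}}x(q).$$

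> **Algorithm 1: SoftAge.** On a request to page $p$:
> 1. If $p$ is not cached and the cache is full:
>    - While $\Lambda<1$, add one to every age. Call each such step a *tick*.
>    - Evict page $q$ with probability $x(q)/\Lambda$.
> 2. Load $p$ if necessary, and set $a(p)=0$.

When the cache first fills, $\Lambda=\varepsilon$. After that, $\Lambda$ increases only at ticks. So $\Lambda<\beta$ always, and $1\le\Lambda<\beta$ at each eviction. In particular, every age lies in $\{0,\dots,M\}$. If pages are kept in buckets by age, a hit takes $O(1)$ operations and a miss takes $O(M)$.

Let
$$\kappa(\varepsilon)=\int_0^1\ln\frac1{u+\varepsilon}\,du\ \ge\ 1-\varepsilon\ln\frac1\varepsilon-2\varepsilon .$$

**Theorem 3.1.** *On every request sequence, SoftAge satisfies*
$$\mathbb E[\mathrm{cost}]\le\left(1+\Big(1+\frac2M\Big)\frac{\ln(ek/\varepsilon)}{\kappa(\varepsilon)}\right)\mathrm{OPT}.$$

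Taking $\varepsilon=1/(\ln k\,\ln\ln k)$ gives $1/\kappa(\varepsilon)=1+O(1/\ln k)$, and hence the following.

**Corollary 3.2.** *With $M=\lceil\ln k\rceil$, the ratio is at most $\ln k+\ln\ln k+\ln\ln\ln k+O(1)$. With $M=3$, that is, two bits per page, it is at most $(5/3+o(1))\ln k$.*

**Observation 1: Hits measure how long a ghost stays away.** The algorithm cannot recognize a returning ghost, but it sees every hit in the meantime. A victim drawn by weight returns at a uniformly random quantile of that weight. By then the pages that have been hit have lost their weight, and ticks must restore it. Thus a ghost typically outlasts growth by a factor of $e$, however many other ghosts there are.

### 3.2 Competitive Analysis

Assume that more than $k$ distinct pages are requested, since otherwise the algorithm is optimal. For eviction $j$, let $v_j$ be the victim, $a_j$ its age, $\pi_j$ its probability of being chosen, and $\Lambda_j$ the total weight.

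If $v_j$ is requested again, that request causes a later eviction $j'$. Let $d_j$ be the number of ticks between evictions $j$ and $j'$. If $v_j$ is never requested again, set $d_j=\infty$ and $\Lambda_{j'}=1$.

At eviction $j$, order the cached pages by next request, latest first. Pages that are never requested again come first, in a fixed order. Partition $[0,1]$, in this order, into intervals whose lengths are the eviction probabilities. The victim receives an interval $[U_j,U_j+\pi_j]$. Define its *score*
$$\xi_j=\frac1{\pi_j}\int_{U_j}^{U_j+\pi_j}\ln\frac1{u+\varepsilon}\,du .$$

**Lemma 3.3.** *Conditioned on everything before the victim is drawn, $\xi_j$ has mean $\kappa(\varepsilon)$. Moreover,*
$$\xi_j\le\ln\frac1{U_j+\varepsilon}\qquad\text{and}\qquad \xi_j\le1+\ln\frac1{\pi_j}.$$

*Proof.* The request sequence is fixed, so the partition is determined before the draw. Each interval is chosen with probability equal to its length, which gives the mean. The integrand is decreasing, which gives the first inequality. For the second, $\xi_j\le\pi_j^{-1}\int_0^{\pi_j}\ln(1/u)\,du=1+\ln(1/\pi_j)$. ∎

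**Lemma 3.4.** *Let $g_j=\min\{d_j,\ M+1-a_j\}$. Then*
$$\xi_j\le g_j\ln\beta+\ln\Lambda_j-\ln\Lambda_{j'}. \tag{1}$$

*Proof.* First suppose $g_j=d_j$. The pages cached at eviction $j'$ are of two kinds.

- Some have stayed in the cache without a request since eviction $j$. Their next requests come after that of $v_j$, so their total weight at eviction $j$ was at most $U_j\Lambda_j$.
- The others have been requested since eviction $j$, counting the request that caused it. Each has age at most $d_j$.

Since $\Lambda_j\ge1$,
$$\Lambda_{j'}\le\beta^{d_j}(U_j\Lambda_j+\varepsilon)\le\beta^{d_j}\Lambda_j(U_j+\varepsilon). \tag{2}$$
Taking logarithms and using Lemma 3.3 gives (1).

Now suppose $g_j=M+1-a_j$. We have $\pi_j=\varepsilon\beta^{a_j}/(k\Lambda_j)$, so Lemma 3.3 gives
$$\xi_j\le\ln\frac{ek}{\varepsilon}-a_j\ln\beta+\ln\Lambda_j=(g_j-1)\ln\beta+\ln\Lambda_j .$$
This implies (1), because $\Lambda_{j'}<\beta$. ∎

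**Lemma 3.5.** *For every outcome of the random choices, $\sum_jg_j\le(M+1)\,\mathrm{OPT}$.*

*Proof.* Regard the ticks triggered by a request as preceding that request. Append $M+1$ imaginary ticks after the last request. Call a page *recent* at a tick if the tick is one of the first $M+1$ since that page's latest request. Then $\sum_jg_j$ counts the pairs consisting of a tick and a ghost that is recent at it.

Fix an optimal schedule, and consider a tick with $G$ recent ghosts. If the tick is real, the $k$ pages cached by SoftAge are also recent. So at least $G$ recent pages lie outside the optimal cache. If the tick is imaginary, at least $G-k$ do.

Each such page has been evicted by the optimal schedule since its latest request. That schedule makes $\mathrm{OPT}-k$ evictions, and each is counted at no more than $M+1$ ticks. Therefore
$$\sum_jg_j\le(M+1)(\mathrm{OPT}-k)+(M+1)k. \qquad ∎$$

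*Proof of Theorem 3.1.* The map $j\mapsto j'$ is injective, so it splits the evictions into chains. Each chain begins with an eviction caused by the first request to some page. Hence there are at most $\mathrm{OPT}$ chains. Along a chain, the terms $\ln\Lambda_j-\ln\Lambda_{j'}$ telescope to at most $\ln\beta$.

Summing (1) and applying Lemma 3.5,
$$\sum_j\xi_j\le(M+2)\ln\beta\cdot\mathrm{OPT}=\Big(1+\frac2M\Big)\ln\frac{ek}{\varepsilon}\cdot\mathrm{OPT}.$$
By Lemma 3.3, the expectation of the left side is $\kappa(\varepsilon)$ times the expected number of evictions. The remaining $k\le\mathrm{OPT}$ misses are those that fill the cache. ∎

## 4 The Cost of Optimal Robustness

**Theorem 4.1.** *There is an absolute constant $c$ such that, for all sufficiently large $k$ and all $b\ge0$,*
$$\mathcal R(k,b)\ge\ln k+\ln\frac{\ln k}{b+1}-c\ln\ln\ln k .$$

Together with Corollary 3.2, this gives our main result.

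**Corollary 4.2.** *We have $\mathcal R(k,0)=\ln k+\ln\ln k+O(\ln\ln\ln k)$. Any algorithm with competitive ratio or robustness $H_k+O(1)$ needs at least $\ln k/(\ln\ln k)^{O(1)}$ bookmarks.*

**Observation 2: A new page is a hidden change point.** When a new page joins the working set, it may become profitable to evict a recently requested page. At other times this is a mistake. An algorithm with few bookmarks sees the new page only as one more unknown request. The adversary can exploit the resulting delay in detection.

### 4.1 The Adversary

Put $L=\ln k$ and $\ell=\ln L$, and define
$$q=\lceil\ell\rceil+1,\quad h=4(b+1)q^3,\quad p=\frac{3h\ell}{L},\quad \delta=\frac1\ell,\quad N=L-\ln(20\ell),\quad T=\lceil L^2\rceil .$$
Also let
$$\Delta_0=\ln\frac1{p\ell}-7=\ln\frac L{b+1}-O(\ln\ell).$$

If $\Delta_0<2$, the theorem follows from the classical bound $\mathcal R(k,b)\ge H_k$. So assume $\Delta_0\ge2$, which implies $p\le e^{-9}$ and $h\le L$. Set $m=\lceil N/(1+\Delta_0)\rceil$ and $\Delta=N/m-1$. For large $k$,
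$$\Delta_0-1\le\Delta\le\Delta_0,\qquad 1+\Delta\le\ell,\qquad m(1+\Delta)=N,\qquad pm\ge2h .$$

We generate requests in continuous time. The adversary maintains a set $V$ of *live* pages, each of them marked or unmarked. Every page has an independent Poisson clock of rate 1. When the clock of an unmarked live page rings, that page is requested and becomes marked. At the rings of a further independent clock of rate $1+\delta$, the adversary *sweeps*: it requests every marked live page once.

An *epoch* starts with $k$ live pages and consists of $T+m$ blocks. Block $i$ proceeds as follows.

1. All marks are erased.
2. A *warm-up* of length 1 takes place.
3. A *test period* of length $\Delta$ follows. If $i\le T$, then independently with probability $p$ the block and its test period are *quiet*. In that case a brand-new unmarked page joins $V$ at the start of the period, and sweeps are suspended throughout the period.
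4. If block $i-m$ was quiet, one of its candidates is *retired*, that is, removed from $V$ for good. A *candidate* of a block is a live page whose latest request lies in that block's warm-up. If there is no candidate, an arbitrary live page is retired.

The epoch *fails* at the first moment when some quiet block awaiting its retirement has no candidate. Only requests strictly before the failure are issued. We use the continuation after a failure for analysis only.

**Lemma 4.3.** *An offline schedule that starts with the $k$ live pages can serve the epoch at expected cost at most $pT$. The epoch fails with probability at most $TL^{-12}$.*

*Proof.* Assign to each quiet block the page retired for it. If a failure comes first, assign a page that is still its candidate just before the failure. These pages are distinct, since their last requests lie in different blocks. None is requested after the warm-up of its block.

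When a new page joins $V$, the schedule loads it and evicts the assigned page. It then holds every live page that can still be requested. So it pays at most one per quiet block. Loading pages early gives no advantage over the offline optimum.

For the second claim, fix a block. At least $k$ pages are live at its start. Independently for each of them, with probability $(1-1/e)e^{-N}$, its clock rings during the warm-up and is silent for time $N$ after the block ends. If the block is quiet, such a page remains a candidate until the retirement, unless the epoch has already failed. The probability that no such page exists is at most
$$\exp\big(-k(1-1/e)e^{-N}\big)\le L^{-12}.$$
A union bound over the first $T$ blocks completes the proof. ∎

### 4.2 The Online Cost

Fix a deterministic algorithm with $b$ bookmarks, in any state at the start of the epoch. At time $t$, let $Z_t$ be the minimum of $|V|-k$ and the number of marked live pages outside its cache.

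At least $|V|-k$ live pages are uncached. Each unmarked one is requested at rate 1. Each marked page that is absent when a sweep begins causes a miss. So misses occur at expected rate at least
$$I_t=\begin{cases}|V|-k-Z_t&\text{during a quiet period},\\ |V|-k+\delta Z_t&\text{at all other times}.\end{cases}$$

The next lemma says that the algorithm cannot confine its evictions of marked pages to quiet periods. It is proved in Appendix A.

**Lemma 4.4.** *Fix the history up to the start of a test period in one of the first $T$ blocks, and suppose that $|V|-k\ge h$. With integrals taken over that period,*
$$p\,\mathbb E\Big[\int Z_t\,dt\ \Big|\ \text{quiet}\Big]\le(1-p)\,\delta\,\mathbb E\Big[\int Z_t\,dt\ \Big|\ \text{not quiet}\Big]+p .$$

*Proof of Theorem 4.1.* First consider the whole epoch, ignoring failure. Each quiet block raises $|V|$ by one for exactly $\Delta+N$ time. Hence
$$\mathbb E\int(|V|-k)\,dt=pT(N+\Delta).$$

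Call one of the first $T$ blocks *bad* if $|V|-k<h$ just before its test period. After the first $m$ blocks, $|V|-k$ at that moment is binomial with mean $pm\ge2h$. By a Chernoff bound, the expected number of bad blocks is at most $m+Te^{-h/4}$.

The terms involving $Z_t$ lower $\mathbb E\int I_t\,dt$ by at most $ph\Delta$ in a bad block. In any other block they lower it by at most $p$, by Lemma 4.4. Since $h\Delta m\le T$ and $h\Delta e^{-h/4}\le1$, we obtain
$$\mathbb E\int I_t\,dt\ge pT(N+\Delta-3).$$

We have $0\le I_t\le2L$, and the epoch lasts at most $L^3$. So stopping just before a failure loses at most $TL^{-12}(2L^4+1)\le pT$ in expectation. The algorithm therefore pays at least $pT(N+\Delta-4)$ in expectation, while the offline schedule pays at most $pT$.

Repeat the epoch arbitrarily often, each time taking the offline cache as the initial live set. This makes any additive constant negligible. Averaging over the random choices of a randomized algorithm gives
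$$\mathcal R(k,b)\ge N+\Delta-4=L+\ln\frac L{b+1}-O(\ln\ell). \qquad ∎$$

## 5 A Learning-Augmented Design

General-purpose combiners simulate several caches, which requires remembering pages outside the real one. We instead build the predictions into the algorithm.

### 5.1 Smoothness Without Bookmarks

We use the one-bit discard predictions of Antoniadis et al. (2023). Fix an optimal schedule. A request is *dropped* if that schedule evicts its page before any further request to it. The predictor *flags* the requests it expects to be dropped. Let $\eta_0$ count the dropped requests that are unflagged, and let $\eta_1$ count the flagged requests that are not dropped.

> **Algorithm 2: SoftAge with flags.** Fix $0<\varepsilon\le1/50$. Run Algorithm 1 with the weights maintained as follows.
> 1. A request resets its page's weight to $\varepsilon/k$.
> 2. At a tick, let $F$ be the set of cached pages whose latest request was flagged. Add $\varepsilon/|F|$ to the weight of each page in $F$, and then double all weights.

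The predictor thus receives a budget of $\varepsilon$ per tick, in the spirit of the prediction budget of Chen et al. (2026).

**Theorem 5.1.** *Algorithm 2 is trackless, and its robustness is at most $1+(\ln(ek/\varepsilon)+4)/\kappa(3\varepsilon)$. It also satisfies*
$$\mathbb E[\mathrm{cost}]\le O\Big(\log\frac{1+\eta_1/\mathrm{OPT}}{\varepsilon}\Big)\mathrm{OPT}+O\Big(\log\frac k\varepsilon\Big)\eta_0 .$$

The proof is in Appendix B. A small constant $\varepsilon$ gives constant consistency and a robustness whose leading coefficient is arbitrarily close to 1. The choice $\varepsilon=1/(\ln k\ln\ln k)$ gives consistency $O(\ln\ln k)$ and a robustness that matches Theorem 4.1.

### 5.2 Optimal Consistency With One Bookmark

**Theorem 5.2.** *With predicted next-arrival times, there is an algorithm with one bookmark that is 1-consistent and has robustness $\ln k+\ln\ln k+O(\ln\ln\ln k)$. The additive constant in the robustness bound is $O(k^2)$.*

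The algorithm trusts the predictions, uses its bookmark to audit random victims, and switches to SoftAge once it sees an error. The proof is in Appendix C. By Theorem 4.1, its robustness is optimal for one bookmark up to the error term. We claim no smoothness bound for it.

## 6 Conclusion

Forgetting evicted pages costs an additive $(1+o(1))\ln\ln k$ in the competitive ratio. This is far less than Marker's factor of two, but it cannot be avoided. Robustness $H_k+O(1)$ requires nearly $\ln k$ bookmarks.

We have not shown that polylogarithmically many bookmarks suffice for $H_k+O(1)$, and an $O(\ln\ln\ln k)$ gap remains in Corollary 4.2. Our comparisons with Marker are asymptotic in $k$, and we report no experiments.

## References

- Achlioptas, Chrobak, Noga. Competitive analysis of randomized paging algorithms. *Theoret. Comput. Sci.*, 2000.
- Antoniadis, Boyar, Eliáš, Favrholdt, Hoeksma, Larsen, Polak, Simon. Paging with succinct predictions. *ICML*, 2023.
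- Bansal, Buchbinder, Naor. A primal-dual randomized algorithm for weighted paging. *J. ACM*, 2012.
- Bein, Fleischer, Larmore. Limited bookmark randomized online algorithms for the paging problem. *Inform. Process. Lett.*, 2000.
- Bein, Larmore. Trackless online algorithms for the server problem. *Inform. Process. Lett.*, 2000.
- Bein, Larmore, Noga, Reischuk. Knowledge state algorithms. *Algorithmica*, 2011.
- Belady. A study of replacement algorithms for a virtual-storage computer. *IBM Systems J.*, 1966.
- Brodal, Moruz, Negoescu. OnlineMin: a fast strongly competitive randomized paging algorithm. *Theory Comput. Syst.*, 2015.
- Chen, Zhao, Tang, Wang, Deng. Towards optimal robustness in learning-augmented paging. *ICML*, 2026. arXiv:2606.01342.
- Chrobak, Koutsoupias, Noga. More on randomized on-line algorithms for caching. *Theoret. Comput. Sci.*, 2003.
- Fiat, Karp, Luby, McGeoch, Sleator, Young. Competitive paging algorithms. *J. Algorithms*, 1991.
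- Jaleel, Theobald, Steely, Emer. High performance cache replacement using re-reference interval prediction (RRIP). *ISCA*, 2010.
- Lorden. Procedures for reacting to a change in distribution. *Ann. Math. Statist.*, 1971.
- Lund, Phillips, Reingold. Paging against a distribution and IP networking. *J. Comput. Syst. Sci.*, 1999.
- Lykouris, Vassilvitskii. Competitive caching with machine learned advice. *ICML*, 2018.
- McGeoch, Sleator. A strongly competitive randomized paging algorithm. *Algorithmica*, 1991.
- Moruz, Negoescu. Improved space bounds for strongly competitive randomized paging algorithms. *ICALP*, 2013.
- Rohatgi. Near-optimal bounds for online caching with machine learned advice. *SODA*, 2020.
- Wei. Better and simpler learning-augmented online caching. *APPROX*, 2020.
- Young. The k-server dual and loose competitiveness for paging. *Algorithmica*, 1994.

## A Proof of Lemma 4.4

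Let $H=|V|-k$ just before the period, so that $h\le H\le L$. Measure time from the start of the period. The algorithm's *view* lists the request times and, for each request, the slot holding the page or the answer "unknown".

Let $P_1$ be the law of the view when the period is quiet. Let $P_0$ be its law when the period is not quiet but happens to contain no sweep. Write $\mathbb E_1$ and $\mathbb E_0$ for the corresponding expectations.

**The two laws.** Under either law, no marked page is requested, and each requested page becomes marked. Given the fixed history, the view therefore determines whether each cached or bookmarked page is live and whether it is marked. It also determines the number $Y_t$ of marked live pages outside the cache. This number is nondecreasing, and it is the same function of the view under both laws.

Under both laws, each unmarked live page that is cached or bookmarked is requested at rate 1. Unknown requests arrive at a rate equal to the number of other unmarked live pages. This number falls by one at each unknown request, and it rises by one whenever the algorithm forgets an unmarked live page. It starts one higher under $P_1$. So the rate is $g_t$ under $P_0$ and $g_t+1$ under $P_1$, for the same predictable function $g_t$ of the view.

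Let $\zeta$ be the first time at which $Y_t\ge H/4$. Until then,
$$g_t\ge H-H/4-b\ge H/2\ge2q^3 .$$

**The likelihood ratio.** On the view up to time $t\wedge\zeta$, the likelihood ratio of these two point processes is
$$W_t=\frac{dP_1}{dP_0}=e^{-(t\wedge\zeta)}\prod_{s}\Big(1+\frac1{g_s}\Big),$$
where $s$ ranges over the unknown requests up to $t\wedge\zeta$. Under $P_0$, the process
$$W_t^{\,q}\exp\Big(-\int_0^{t\wedge\zeta}\Big[g_s\big((1+1/g_s)^q-1\big)-q\Big]ds\Big)$$
is a martingale with mean 1. Since $g_s\ge q$, the bracket is at most $q^2/g_s\le1/(2q)$. As $t\le\Delta\le q$, it follows that $\mathbb E_0[W_t^{\,q}]\le e$.

**Comparing the costs.** Put $\bar Y_t=\min\{Y_t,H/4\}$. By monotonicity, $\bar Y_t$ is determined by the view up to $t\wedge\zeta$. Splitting according to whether $W_t\le e^3$,
$$\mathbb E_1\bar Y_t=\mathbb E_0[W_t\bar Y_t]\le e^3\,\mathbb E_0\bar Y_t+L\,e^{-3(q-1)}\,\mathbb E_0[W_t^{\,q}]\le e^3\,\mathbb E_0\bar Y_t+\frac e{L^2}.$$

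In a quiet period, $Z_t=\min\{Y_t,H+1\}\le5\bar Y_t$. A period that is not quiet contains no sweep with probability $e^{-(1+\delta)\Delta}\ge e^{-\Delta-1}$, and in that event $Z_t\ge\bar Y_t$. Consequently,
$$\mathbb E[Z_t\mid\text{quiet}]\le5e^{\Delta+4}\,\mathbb E[Z_t\mid\text{not quiet}]+\frac{5e}{L^2}.$$

Because $\Delta\le\Delta_0$, we have $5pe^{\Delta+4}\le5e^{-3}\delta\le(1-p)\delta$. Multiply the last display by $p$ and integrate over $[0,\Delta]$. The lemma follows, since $5e\Delta/L^2\le1$ for large $k$. ∎

## B Proof of Theorem 5.1

We keep the notation of Section 3, with $\beta=2$. The age of a page is the number of ticks since its latest request. Now $x(q)\ge(\varepsilon/k)2^{a(q)}$ and $\Lambda<2(1+\varepsilon)<4$, and $\Lambda\ge1$ at every eviction.

Over $d$ ticks, the added weight grows to at most $\varepsilon\sum_{i=1}^d2^i\le2\varepsilon\,2^d$. So (2) holds with $3\varepsilon$ in place of $\varepsilon$. Define the scores using $3\varepsilon$ as well. Their conditional mean is $\kappa(3\varepsilon)\ge1/2$. The telescoping terms now total at most $\ln4\cdot\mathrm{OPT}$.

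**Robustness.** Let $A=\lceil\log_2(ek/\varepsilon)\rceil+2$. All ages of cached pages are below $A$. The proofs of Lemmas 3.4 and 3.5 apply with $A$ in place of $M+1$. In the second case of Lemma 3.4 we now have $\xi_j\le(g_j-2)\ln2+\ln\Lambda_j$, and we use $\Lambda_{j'}<4$. Hence
$$\sum_j\xi_j\le(A+2)\ln2\cdot\mathrm{OPT}\le\big(\ln(ek/\varepsilon)+4\big)\mathrm{OPT}.$$
Taking expectations gives the robustness bound.

**Smoothness.** Let $B=\lceil\log_2(1/\varepsilon)\rceil+2$. Since $\xi_j\le\ln(1/\varepsilon)\le B\ln2-\ln4$, inequality (1) also holds with $g_j=\min\{d_j,B\}$. Append $B$ imaginary ticks, and call a ghost *young* during the first $B$ ticks after its eviction. Then $\sum_jg_j$ counts the pairs consisting of a tick and a young ghost.

Young ghosts outside the optimal cache contribute at most $B(\mathrm{OPT}-k)$ pairs. At an imaginary tick, at most $k$ ghosts lie inside the optimal cache. At a real tick $\tau$, at most $|D_\tau|$ do, where $D_\tau$ is the set of pages in our cache but not in the optimal one. Therefore
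$$\sum_jg_j\le B\cdot\mathrm{OPT}+\sum_\tau|D_\tau| .$$
The latest request to each page of $D_\tau$ is dropped. Unflagged requests contribute at most $A\eta_0$ to the last sum.

For the flagged requests, let $F_\tau$ denote $F$ at tick $\tau$. For a set $S$ of flagged requests, let $S_\tau$ consist of those that are the latest request to a page cached at tick $\tau$. For $z\ge1$, put $J_z=\lceil\log_2(8z/\varepsilon)\rceil$. We claim that
$$\sum_{\tau:\ |S_\tau|\ge|F_\tau|/z}|S_\tau|\le2J_z|S|. \tag{3}$$

Consider a tick $\tau$ in this sum with $S_\tau$ nonempty. A member of $S_\tau$ that still belongs to $S_{\tau+J_z-1}$ has, after that tick, weight at least
$$2^{J_z}\varepsilon/|F_\tau|\ge8/|S_\tau| .$$
The total weight is below 4, so fewer than half the members do so. For each of the others, $\tau$ is among the last $J_z$ ticks at which it is present. Any request has at most $J_z$ such ticks, which proves (3).

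Apply (3) to all flagged requests with $z=1$. This gives $\sum_\tau|F_\tau|\le2J_1(\mathrm{OPT}+\eta_1)$.

Next apply it to the flagged dropped requests, with $z=1+\eta_1/\mathrm{OPT}$. The ticks covered by (3) contribute at most $2J_z\mathrm{OPT}$. The remaining ticks contribute at most $\sum_\tau|F_\tau|/z\le2J_1\mathrm{OPT}$. Thus
$$\sum_jg_j\le(B+2J_1+2J_z)\,\mathrm{OPT}+A\eta_0 .$$
Summing (1) and taking expectations completes the proof. ∎

## C Proof of Theorem 5.2

**The algorithm.** On a miss, evict the page whose predicted next request is latest, breaking ties deterministically. After each eviction, with probability $1/(4k)$, overwrite the bookmark with the victim and its prediction.

Raise an alarm as soon as a cached or bookmarked page is requested early or fails to appear at its predicted time. From then on, run SoftAge as in Corollary 3.2 with $M=\lceil\ln k\rceil$, starting with all ages zero.

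With correct predictions there is no alarm, and the algorithm is the optimal rule of Belady (1966). It remains to prove robustness.

**Cost before the alarm.** Let $\sigma'$ be the prefix before the alarm. Let $n$ be the number of evictions in it, and let $\mathrm{OPT}'$ be its optimum. Call an eviction *wrong* if its victim returns within $\sigma'$ before its predicted time. Let $w$ be the number of wrong evictions.

Associate with each request the interval of times in $\sigma'$ strictly between it and the next request to its page. If there is no next request, the interval runs to the end of $\sigma'$. The evictions of any schedule delete a set of intervals, leaving every time covered at most $k-1$ times.

Now replace the true right endpoints by the predicted ones. On $\sigma'$, our algorithm scans from left to right, and whenever a time is covered $k$ times, it deletes the covering interval that ends last. By the usual exchange argument, this greedy rule deletes the fewest intervals possible.

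A predicted interval exceeds the true one only in the case of a wrong eviction. So deleting the intervals of an optimal schedule together with those of the wrong evictions is feasible. Hence $n\le\mathrm{OPT}'+w$.

Call a wrong eviction *long* if at least $4k$ further evictions occur before its victim returns, and *short* otherwise. Let $s$ be the number of short ones.

For at most $\mathrm{OPT}'$ long evictions, the optimal schedule evicts the same page within the same interval. For each of the others, it holds that page during at least $4k$ of our $n$ evictions. Its cache has only $k$ slots, so there are at most $n/4$ of these. Thus $n\le2\,\mathrm{OPT}'+n/4+s$, which gives
$$n\le3\,\mathrm{OPT}'+2s .$$

**Catching short errors.** If alarms are ignored, the evictions are deterministic. List the short wrong evictions of that run and select every $4k$-th one. A selected eviction forces an alarm if its victim is bookmarked and the next $4k-1$ victims are not. These events use disjoint coins, and each has probability at least $1/(4ek)$. Therefore $\mathbb E[s]=O(k^2)$.

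**Cost after the alarm.** Starting SoftAge from a full cache with all ages zero is the same as first requesting those $k$ pages. Let $R$ be its ratio. By Theorem 3.1, its expected cost after the alarm is at most $R(2k+\mathrm{OPT}'')$. Here $\mathrm{OPT}''$ is the cost, after the alarm, of a fixed optimal schedule for the whole sequence.

We have $\mathrm{OPT}'+\mathrm{OPT}''\le\mathrm{OPT}$ and $3\le R=O(\log k)$. The total expected cost is therefore at most $R\cdot\mathrm{OPT}+O(k^2)$. ∎
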